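# Flux-tube ground states and exact $k$-string tensions in Abelian-projected SU($N$) gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flux tubes of the $[\mathrm U(1)]^{N-1}$ dual Ginzburg-Landau theory are studied with the constraints among the dual gauge fields kept exactly. In the Bogomol'nyi limit, the flux counting rule gives the infimum of the tension in every representation, but a tube with this tension exists only for rectangular Young diagrams. In the type-I vacuum a ground state exists in every representation. Near the Bogomol'nyi limit it breaks cylindrical symmetry whenever the diagram is not rectangular. Among cylindrical tubes, the lowest tension of $N$-ality $k\le N/2$ is exactly $\min\{k(N-k)\epsilon(1),(N-1)\epsilon(k)\}$ at every coupling, where $\epsilon(k)$ is the tension of the U(1) vortex of winding $k$.

## I. Introduction

In the dual superconductor scenario [1], quarks are confined because condensed monopoles channel the color-electric flux into tubes. The dual Ginzburg-Landau (DGL) theory [2] describes these tubes as classical solutions. Its vacuum is characterized by the mass ratio $\kappa=m_\chi/m_B$, and is of type I for $\kappa<1$ and of type II for $\kappa>1$.

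Koma [3] wrote the SU($N$) theory as a sum of U(1) models with constrained gauge fields. For $\kappa=1$ and Dynkin indices $p_k$ he obtained the flux counting rule

$$\sigma=2\pi v^2\sum_{k=1}^{N-1}k(N-k)p_k .\tag{1.1}$$

The constraints, however, were not imposed on his field equations. For SU(3), Chernodub [4] had already noticed that the first-order equations are overdetermined. He conjectured that they have no solution when all three winding numbers are nonzero, and he argued from the asymptotic fields that tubes attract for $\kappa<1$.

Other work has concentrated on the Casimir law $\sigma_k\propto k(N-k)$ for strings of $N$-ality $k$. It was found in the London limit of the dual Abelian theory [5] and in non-Abelian Higgs models [6,7]. In Ref. [7] the antisymmetric string reduces to an Abrikosov-Nielsen-Olesen (ANO) vortex. The closest result to ours is that of Junior, Oxman and Simões [8]. At the Bogomol'nyi point of their model, and within a cylindrical ansatz, they showed that the antisymmetric string is the lightest of its $N$-ality. We know of no exact comparison of all representations away from that point.

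Here we treat the constrained theory at general $\kappa$. We first determine when (1.1) is attained, which proves Chernodub's conjecture for all $N$ and without an ansatz. We then prove that type-I tubes always bind, and that the bound state need not be cylindrical. Finally we compute the $k$-string tension of cylindrical tubes for all $N$, $k$ and $\kappa$, and find exactly where the Casimir law fails. The analytic estimates are given in the Appendices.

## II. The constrained $[\mathrm U(1)]^{N-1}$ dual Ginzburg-Landau theory

We take the Lagrangian of Ref. [3], with no condition on the phases of the monopole fields. Tensions are measured in units of $2\pi v^2$ and lengths in units of $(\sqrt{N/2}\,gv)^{-1}$. A straight tube has tension

$$E=\frac1{2\pi}\sum_\alpha\int d^2x\left[\frac12h_\alpha^2+|D\chi_\alpha|^2+\frac{\kappa^2}{2}w_\alpha^2\right],\tag{2.1}$$

where $\alpha=(ij)$ runs over the pairs $i<j$, and

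$$D\chi_\alpha=(\nabla-iB_\alpha)\chi_\alpha,\qquad h_\alpha=\operatorname{curl}B_\alpha,\qquad w_\alpha=1-|\chi_\alpha|^2 .$$

The masses are $m_B=\sqrt2$ and $m_\chi=\sqrt2\,\kappa$.

The constraints say that $B=(B_\alpha)$ takes values in the subspace $H$ of vectors of the form $x_{ij}=x_i-x_j$. Let $P$ be the orthogonal projection on $H$ for the product $\langle x,y\rangle=\sum_\alpha x_\alpha y_\alpha$. With $J_\alpha=\operatorname{Im}(\chi_\alpha^*D\chi_\alpha)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, the field equations are

$$-D^2\chi_\alpha=\kappa^2w_\alpha\chi_\alpha,\qquad \nabla^\perp h=-2PJ .\tag{2.2}$$

The projection is absent from the equations of Ref. [3].

By a *configuration* we mean smooth fields with $E<\infty$ and $|\chi_\alpha|\to1$ at infinity. Let $n_\alpha$ be the winding number of $\chi_\alpha$ at infinity, and define the vorticity

$$\mu_\alpha=\operatorname{curl}J_\alpha+h_\alpha=2\operatorname{Im}\big[(D_1\chi_\alpha)^*D_2\chi_\alpha\big]+h_\alpha w_\alpha .$$

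On a large circle the velocity $j_\alpha=J_\alpha/|\chi_\alpha|^2$ satisfies

$$\oint j_\alpha=2\pi n_\alpha-\int_{|x|<r}h_\alpha .\tag{2.3}$$

Since $j$ is square integrable near infinity, $\oint|j|\to0$ along some sequence of radii. Hence $\int\mu_\alpha=2\pi n_\alpha$ and $n\in H$.

Thus $n_{ij}=n_i-n_j$, where the integers $n_i$ are defined up to a common shift and form a weight of SU($N$). Its $N$-ality is $\sum_in_i$ mod $N$. By Weyl symmetry we may order $n_1\ge\dots\ge n_N$. Then $p_k=n_k-n_{k+1}$, and

$$\|n\|\equiv\sum_\alpha|n_\alpha|=\sum_kk(N-k)p_k .$$

We call $n$ *rectangular* if the $n_i$ take exactly two values. This means that its Young diagram is a rectangle.

Let $\sigma(n)$ be the infimum of $E$ at weight $n$. A *ground state* is a configuration that attains it. Placing two tubes far apart gives (Appendix A)

$$\sigma(n+n')\le\sigma(n)+\sigma(n').\tag{2.4}$$

Write $e(d)$ for $\sigma$ in the U(1) model ($N=2$) at winding $d$. Dropping the constraints gives

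$$\sigma(n)\ge\sum_\alpha e(|n_\alpha|).\tag{2.5}$$

Equality holds for rectangular $n$. Indeed, we may put one and the same U(1) configuration in all pairs with $n_\alpha\neq0$, and the vacuum in the others. Then $B$ is proportional to $n$ and obeys the constraints.

We shall also use a property of solutions of (2.2). The maximum principle gives $0\le w_\alpha\le1$, and

$$(m_\chi^2-\Delta)w_\alpha=2S_\alpha,\qquad S_\alpha\equiv|D\chi_\alpha|^2+\kappa^2w_\alpha^2 .$$

Therefore

$$w_\alpha=\frac1\pi K_0(m_\chi|x|)*S_\alpha .\tag{2.6}$$

If $S_\alpha\equiv0$, then $w_\alpha$, $J_\alpha$, $h_\alpha$, $\mu_\alpha$ and $n_\alpha$ all vanish. Otherwise we call the pair $\alpha$ *active*, and $w_\alpha>0$ everywhere.

## III. The flux-tube solutions

No symmetry is assumed in this section.

### A. The Bogomol'nyi limit

For $\kappa=1$ and ordered $n$, the Bogomol'nyi rearrangement [9] reads

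$$E=\|n\|+\frac1{2\pi}\sum_\alpha\int\left[|(D_1+iD_2)\chi_\alpha|^2+\frac12(h_\alpha-w_\alpha)^2\right].\tag{3.1}$$

A rectangular weight attains $\|n\|$ through the embedded U(1) vortex. Every ordered weight is a sum of single columns, and $\|n\|$ is additive in this sum. Equation (2.4) then gives $\sigma(n)=\|n\|$ for all $n$.

Suppose that a configuration attains this value and that $n_i>n_j>n_k$ for some $i<j<k$. It is a minimizer and so solves (2.2). Hence $w_{ij}w_{jk}>0$ everywhere.

Both squares in (3.1) vanish. The fields $\chi_{ik}$ and $\chi_{ij}\chi_{jk}$ therefore obey the same equation $(D_1+iD_2)\chi=0$, because $B_{ik}=B_{ij}+B_{jk}$. Their ratio

$$R=\frac{\chi_{ik}}{\chi_{ij}\chi_{jk}}$$

is meromorphic. The constraint on $h$ gives $w_{ik}=w_{ij}+w_{jk}$, which is equivalent to

$$|\chi_{ij}\chi_{jk}|^2-|\chi_{ik}|^2=w_{ij}w_{jk}>0 .\tag{3.2}$$

So $|R|<1$, and $R$ is constant by Liouville's theorem. This contradicts $|R|\to1$ at infinity. We have proved the following.

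**Result 1.** *For $\kappa=1$, $\sigma(n)=\|n\|$ for every weight. For $n\ne0$, a ground state exists if and only if $n$ is rectangular.*

In particular, for $N\ge3$ there is no adjoint tube with twice the fundamental tension. That value is only an infimum.

### B. The type-I vacuum

For $\kappa\le1$, the inequality $|\mu_\alpha|\le|D\chi_\alpha|^2+|h_\alpha w_\alpha|$ and the monotonicity of $E$ in $\kappa$ give

$$\kappa\|n\|\le\sigma(n)\le\|n\| .\tag{3.3}$$

Monopole exchange outranges gauge exchange when $\kappa<1$. This does not by itself imply attraction, because the theory also has $(N-1)(N-2)/2$ massless Goldstone modes. A tube without cylindrical symmetry can excite them and acquire power-law tails.

Appendix B controls these tails. It shows that *any* two solutions $\Phi,\Phi'$ with nonzero weights satisfy

$$\sigma(n+n')<E(\Phi)+E(\Phi')\qquad(\kappa<1).\tag{3.4}$$

Now fix $n\neq0$ and minimize $E$ on larger and larger tori. By Appendix A, the minimizers decompose into finitely many planar solutions $\Phi^a$, with

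$$\sum_an^a=n,\qquad\sum_aE(\Phi^a)\le\sigma(n).$$

If two of the $n^a$ were nonzero, (3.4) and (2.4) would give $\sigma(n)<\sigma(n)$. Thus one $\Phi^a$ has weight $n$, and it is a ground state. Applying (3.4) to ground states makes (2.4) strict.

Next take ground states of weight $n$ along any sequence $\kappa\uparrow1$. Along a subsequence, the same decomposition yields solutions at $\kappa=1$ with

$$\|n\|\le\sum_a\|n^a\|\le\sum_aE(\Phi^a)\le\|n\| .$$

Each of them saturates (3.1), so each nonzero $n^a$ is rectangular.

If $n$ is not rectangular, there must be at least two such pieces. The diameter of the core

$$Z=\{x:\min_\alpha|\chi_\alpha(x)|\le\tfrac12\}$$

therefore diverges. But $Z$ is covered by a bounded number of unit discs (Appendix A), so it cannot contain a large circle. Hence $Z$ is not rotationally invariant about any point.

**Result 2.** *For every $\kappa<1$ and every weight, a ground state exists, and*

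$$\sigma(n+n')<\sigma(n)+\sigma(n')\qquad(n,n'\neq0).$$

*If $n\ne0$ is not rectangular, there is a $\kappa_0<1$ such that no ground state is cylindrically symmetric for $\kappa_0<\kappa<1$. As $\kappa\uparrow1$, the ground states separate into Bogomol'nyi tubes with rectangular weights.*

For the adjoint representation with $N\ge3$, the pieces are a fundamental and an antifundamental tube. This follows because $\|n\|=2(N-1)$, while every nonzero weight has $\|n^a\|\ge N-1$, with equality only for these two. The adjoint string is thus a bound molecule. Vortex clusters of a similar kind have been found numerically in multicomponent superconductors [10].

## IV. The string tension

We now use the cylindrical ansatz of Refs. [3,4], with the constraints imposed:

$$\chi_\alpha=f_\alpha(r)e^{in_\alpha\varphi},\qquad B_\alpha=\frac{n_\alpha-a_\alpha(r)}{r}\,\boldsymbol e_\varphi,\qquad a(r)\in H,\quad a(0)=n .$$

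Then $E=\sum_\alpha\mathcal E[f_\alpha,a_\alpha]$, where

$$\mathcal E[f,a]=\int_0^\infty\left[f'^2+\frac{a^2f^2}{r^2}+\frac{a'^2}{2r^2}+\frac{\kappa^2}2(1-f^2)^2\right]r\,dr .\tag{4.1}$$

Let $\epsilon(\nu)$ be the minimum of (4.1) with $a(0)=\nu$. For integer $\nu$ it is the ANO tension. At $\kappa=1$ we have $\epsilon(\nu)=\nu$. Appendix C proves three facts for real $\nu>0$:

1. $\epsilon$ is continuous and strictly increasing.
2. $\epsilon(\nu)/\nu$ is strictly decreasing for $\kappa<1$ and strictly increasing for $\kappa>1$.
3. $\epsilon$ is strictly concave for $\kappa<1$.

As in (2.5), a cylindrical tube satisfies

$$E\ge F(n)\equiv\sum_{i<j}\epsilon(|n_i-n_j|),\qquad\epsilon(0)=0,\tag{4.2}$$

and equality is attained for rectangular $n$.

To allow for decays, we also admit *bundles*: finitely many cylindrical tubes at infinite separation, whose weights and tensions add. Let $\tau(n)$ be the infimum of the tension over bundles of weight $n$.

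For $\kappa\ge1$, property 2 gives $F(n)\ge\epsilon(1)\|n\|$. The bundle with one tube for each column of the diagram attains this bound. Hence

$$\tau(n)=\epsilon(1)\sum_kk(N-k)p_k\qquad(\kappa\ge1).\tag{4.3}$$

This extends (1.1) to the whole type-II region. For $\kappa>1$, every single cylindrical tube whose diagram has more than one column lies strictly above the threshold (4.3).

Gluons can change the weight of a source but not its $N$-ality. The asymptotic tension is therefore $T_k$, the infimum of $\tau(n)$ over all weights of $N$-ality $k$. By charge conjugation it suffices to take $1\le k\le N/2$.

We first minimize $F$. Put

$$\theta=\min\left\{\epsilon(1),\frac{\epsilon(k)-\epsilon(1)}{k-1}\right\},$$

with $\theta=0$ if $k=1$. Properties 1–3 give

$$\epsilon(d)\ge\epsilon(1)+\theta\,[\min(d,k)-1]\qquad(d=1,2,\dots).\tag{4.4}$$

Shift $n$ so that its most frequent entry is zero, and let $x_1,\dots,x_l$ be the nonzero entries. Since $\sum x_i\equiv k$ mod $N$, we have $\sum|x_i|\ge k$. Hence also $\sum\min(|x_i|,k)\ge k$.

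*Case $l>k$.* The number of pairs with $n_i\neq n_j$ is at least $l(N-l)$. It is also at least $Nl/2$, because each entry differs from at least $l$ others. Use the first bound for $l\le N/2$ and the second for $l>N/2$. In both cases $F>k(N-k)\epsilon(1)$.

*Case $l\le k$.* Keep only the pairs that contain a zero entry, and use (4.4):

$$F\ge(N-l)\sum_i\epsilon(|x_i|)\ge(N-l)\big[(\epsilon(1)-\theta)\,l+\theta k\big].\tag{4.5}$$

At $l=k$ the right side equals $k(N-k)\epsilon(1)$. For $\kappa\ge1$ and $k\ge2$ it decreases strictly with $l$. For $\kappa<1$ it is strictly concave in $l$ and equals $(N-1)\epsilon(k)$ at $l=1$.

In all cases, therefore, $F\ge t(k)$, where

$$t(k)=\min\{k(N-k)\epsilon(1),\,(N-1)\epsilon(k)\}.$$

Equality requires either $l=1$ and $|x_1|=k$, or $l=k$ with all $x_i$ equal to $1$ or all equal to $-1$. These are a single row and a single column of $k$ boxes, or their conjugates if $N=2k$. Both are rectangular, so the bound is attained.

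It remains to exclude bundles. On $1\le k\le N/2$, the function $t(k)$ is increasing and $t(k)/k$ is strictly decreasing. Suppose the members of a bundle have $N$-alities $\pm k_a$ with $0\le k_a\le N/2$. Then $\sum k_a\ge k$.

If some $k_a\ge k$, that tube alone costs at least $t(k)$, and any other tube adds a positive amount. Otherwise the total is at least

$$\sum_at(k_a)>\sum_ak_a\,\frac{t(k)}k\ge t(k).$$

We arrive at our main formula.

**Result 3.** *For every $\kappa>0$, every $N$ and $1\le k\le N/2$,*

$$\boxed{\,T_k=\min\{k(N-k)\,\epsilon(1),\;(N-1)\,\epsilon(k)\}\,}\tag{4.6}$$

*The minimum is attained only by a single tube, in the totally antisymmetric or the totally symmetric representation. Mixed representations never attain it.*

For $\kappa\ge1$ the Casimir law $T_k/T_1=k(N-k)/(N-1)$ is therefore exact. For $\kappa<1$ and $k\ge2$ it fails precisely when

$$N>N_c(k,\kappa)=\frac{k^2\epsilon(1)-\epsilon(k)}{k\,\epsilon(1)-\epsilon(k)} .\tag{4.7}$$

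The symmetric string is then the lightest, and $T_k/T_1=\epsilon(k)/\epsilon(1)$ does not depend on $N$.

The threshold $N_c$ is finite for each $\kappa<1$ and diverges as $\kappa\uparrow1$. As $\kappa\to0$ we have $\epsilon(k)/\epsilon(1)\to1$ (Appendix C), so $N_c\to k+1<2k$. Thus every string with $2\le k\le N/2$ changes from antisymmetric to symmetric in the type-I region.

The cylindrical assumption can be removed in two regimes. Let $\Sigma_k$ be the infimum of $\sigma(n)$ over weights of $N$-ality $k$. At $\kappa=1$, Result 1 gives $\sigma(n)=F(n)$, and hence $\Sigma_k=k(N-k)$.

The second regime is large $N$ at fixed $\kappa<1$ and fixed $k$. Consider any weight with $\sigma(n)\le(N-1)e(k)$. By (3.3) and the counting above,

$$l\le2k/\kappa,\qquad\kappa(N-l)\sum_i|x_i|\le Nk .$$

For large $N$ this leaves a finite set of lists $(x_i)$, independent of $N$, all with $\sum x_i=k$.

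If $l\ge2$, Result 2 for $N=2$ gives $\sum e(|x_i|)>e(k)$. Then (2.5) yields

$$\sigma(n)\ge(N-l)\sum_ie(|x_i|)>(N-1)e(k)$$

for large $N$, which is a contradiction. Only the symmetric weight remains. So for all sufficiently large $N$, with no symmetry assumed,

$$\Sigma_k=(N-1)\,e(k),\qquad\frac{\Sigma_k}{\Sigma_1}=\frac{e(k)}{e(1)}<k\quad(k\ge2).\tag{4.8}$$

Large-$N$ factorization in gauge theory requires this ratio to tend to $k$ [11]. Within the DGL theory, that requirement excludes any fixed $\kappa<1$.

## V. Summary

We have analyzed the $[\mathrm U(1)]^{N-1}$ DGL theory with its constraints imposed. At $\kappa=1$ the flux counting rule is always the correct infimum, and it is attained exactly for rectangular diagrams. For $\kappa<1$ every representation has a bound ground state. For all other diagrams this state is not cylindrical when $\kappa$ is close to one. The $k$-string tension of cylindrical tubes and their bundles is given by (4.6) at every coupling.

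Results 1 and 2 and Eq. (4.8) hold for arbitrary configurations. For $\kappa\neq1$, Eqs. (4.3) and (4.6) have been proved for cylindrical tubes and bundles only.

By (2.5), they would extend to all configurations if the U(1) model satisfied $e(d)=\epsilon(d)$ for $\kappa<1$ and $e(d)=d\,\epsilon(1)$ for $\kappa>1$. This is the behavior expected since Jaffe and Taubes [12], and Murakami [13] has recently proved it for $d=1$. We have neither proved nor used these U(1) statements. We have also not shown that, at fixed $N$, the transition (4.7) occurs at only one value of $\kappa$.

## Appendix A: Cutoff and decomposition

The arguments here follow the usual concentration-compactness scheme; see Ref. [14] for the U(1) model.

**Cutoff.** Outside a large disc write $\chi_\alpha=\rho_\alpha e^{i(n_\alpha\varphi+\vartheta_\alpha)}$, so that $j=n\nabla\varphi+\nabla\vartheta-B$. With $\vartheta^\perp=(1-P)\vartheta$, we have

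$$h=-\operatorname{curl}Pj,\qquad(1-P)j=\nabla\vartheta^\perp .$$

Let $\zeta$ equal one for $r<R$ and zero for $r>2R$, with $|\nabla\zeta|\le2/R$. Let $\vartheta_0$ be the mean of $\vartheta^\perp$ over this annulus. Replace

$$1-\rho\to\zeta(1-\rho),\qquad\vartheta^\perp-\vartheta_0\to\zeta(\vartheta^\perp-\vartheta_0),\qquad B\to B+(1-\zeta)Pj .$$

The constraints and the weight are preserved, and the energy density now vanishes for $r>2R$. By the Poincaré inequality, the new energy in the annulus is at most a constant times the old one. It tends to zero as $R\to\infty$.

For distant translates of two such configurations, the product $(\chi_\alpha\chi'_\alpha,B+B')$ has exactly the sum of their tensions. This proves (2.4).

A cut-off configuration is gauge equivalent to a constant outside a disc. It can therefore be placed on a large square torus, with $\chi_{ij}$ a section of $\mathcal L_i\otimes\mathcal L_j^{*}$ and $\deg\mathcal L_i=n_i$. The direct method in Coulomb gauge gives smooth minimizers on these tori, with $\limsup E\le\sigma(n)$.

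**Uniform estimates.** Consider solutions on the plane or on large tori, with bounded $E$ and with $\kappa\le1$ bounded away from zero. They satisfy $|\chi_\alpha|\le1$.

On a unit disc, choose the Coulomb gauge in which $B$ has no normal component. Then $\|B\|_{H^1}\le c\|h\|_{L^2}$, and

$$\Delta B=-2PJ,\qquad\Delta\chi_\alpha=2iB_\alpha\cdot\nabla\chi_\alpha+|B_\alpha|^2\chi_\alpha-\kappa^2w_\alpha\chi_\alpha .$$

Interior elliptic estimates bound $h$, $D\chi$ and all their covariant derivatives uniformly. In particular, each point of $Z$ carries a fixed amount of potential energy within distance $1/2$. So $Z$ is covered by a bounded number of unit discs.

**Decomposition.** Take a sequence of such solutions of weight $n\neq0$. Along a subsequence, the discs form finitely many clusters of bounded diameter whose mutual distances diverge. Centered on each cluster, the fields converge locally smoothly, up to gauge, to a planar solution $\Phi^a$.

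Its $w_\alpha$ is Lipschitz and square integrable, so $|\chi_\alpha|\to1$ at infinity. No $\chi_\alpha$ vanishes outside the clusters, so the windings add up to $\sum_an^a=n$. Fatou's lemma gives $\sum_aE(\Phi^a)\le\liminf E$.

## Appendix B: Binding in the type-I vacuum

We prove (3.4). In this Appendix a prime labels the second solution.

Let $\mathcal C$ be the set of pairs that are active in both solutions. It is not empty. Indeed, the pairs with $n_i\neq n_j$ form a connected graph on all $N$ labels, and $n'$ is not constant, so $n'_i\neq n'_j$ on one of its edges.

**The interaction energy.** Form the product $(\chi_\alpha\chi_\alpha',B+B')$, which has weight $n+n'$. We use $\chi^*D\chi=-\frac12\nabla w+iJ$ and the identity

$$Y\equiv\int\left[\tfrac12\langle\nabla w,\nabla w'\rangle+\kappa^2\langle w,w'\rangle\right]=\int\langle w,S'\rangle=\int\langle w',S\rangle .$$

Expanding (2.1) gives

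$$2\pi(E_{\rm prod}-E-E')=X-Y+\frac{\kappa^2}2\sum_\alpha\int(w_\alpha w'_\alpha)^2\le X-\frac Y2,\tag{B1}$$

where

$$X=\int\big[2\langle J,J'\rangle+\langle h,h'\rangle\big].$$

The inequality uses $\kappa^2(w_\alpha w_\alpha')^2\le w_\alpha S'_\alpha$.

Suppose that (3.4) fails. Then $Y\le2X$ for all orientations of the two solutions and every relative displacement $z$. We average over the two orientations independently, a device familiar from the theory of van der Waals forces [15]. Since $X$ and $Y$ are bilinear, each field is replaced by its angular average, denoted by a bar. Thus

$$\bar Y(z)\le2\bar X(z),\qquad\bar Y=\sum_\alpha\bar w_\alpha*\bar S'_\alpha=\sum_\alpha\bar w'_\alpha*\bar S_\alpha .\tag{B2}$$

**A bound on $\bar X$.** Since $\operatorname{div}J=0$, the field $\bar J$ is azimuthal. Fix a smooth radial function $b\ge0$ of compact support with $\int b=2\pi$. Let $K$ be the regular azimuthal field with

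$$\operatorname{curl}K=nb-\bar\mu .$$

By (2.3), its circulation on a large circle is $\oint w_\alpha j_\alpha$. Hence, for large $r$,

$$|K_\alpha(r)|\le2\,\bar w_\alpha(r)\max_{|x|=r}|D\chi_\alpha| .\tag{B3}$$

In particular $K$ is integrable, because $w$ is integrable by (2.6).

Comparing curls gives $(1-P)\bar J=-(1-P)K$. Equation (2.2) gives $(2-\Delta)h=2P\mu$. With $G=K_0(\sqrt2|x|)/2\pi$, it follows that

$$\bar X(z)=2\int\langle\bar\mu,P\,G*\bar\mu'_z\rangle+2\int\langle K,(1-P)K'_z\rangle,\tag{B4}$$

where the subscript denotes translation by $z$.

Only the components in $\mathcal C$ are needed to bound this expression. Let $V$ be the space of vectors $x$ such that both $x$ and $Px$ vanish on the inactive pairs of $\Phi$, and define $V'$ likewise. Since $2P\mu=(2-\Delta)h$, the fields $\bar\mu$, $n$ and $K$ take values in $V$.

For $x\in V$ and $y\in V'$, the sum $\langle x,Py\rangle=\langle Px,y\rangle$ runs only over $\mathcal C$. It therefore vanishes if either restriction $x_{\mathcal C}$ or $y_{\mathcal C}$ does. By finite dimensionality,

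$$|\langle x,y\rangle|+|\langle x,Py\rangle|\le c\,|x_{\mathcal C}|\,|y_{\mathcal C}| .$$

Insert $\bar\mu=nb-\operatorname{curl}K$ into (B4) and move the derivatives onto $G$. The fields $K,K'$ are divergence free, so the term with two curls has kernel $-\Delta G=\delta^{(2)}-2G$. We obtain

$$|\bar X|\le c\,(q*q+\Gamma*q*q),\tag{B5}$$

where

$$q=b+|K_{\mathcal C}|+|K'_{\mathcal C}|,\qquad\Gamma=G+|\nabla G| .$$

**A weighted inequality.** Fix $s_0$ with $m_\chi<s_0<\sqrt2$. This is where $\kappa<1$ is used. Then $\int e^{s_0|x|}\Gamma<\infty$.

For $0<s\le s_0$ and $L\ge1$, put $\omega=\min(e^{s|x|},L)$. This weight satisfies

$$e^{-s_0|y|}\omega(x)\le\omega(x+y)\le\omega(x)\,\omega(y).$$

Set $W=\sum_{\alpha\in\mathcal C}(\bar w_\alpha+\bar w'_\alpha)$. Integrate (B2) against $\omega$. On the left we use the lower inequality and the fact that $S_\alpha$ and $S'_\alpha$ are not identically zero for $\alpha\in\mathcal C$. On the right we use (B5). The result is

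$$\int\omega W\le c_0\left(\int\omega q\right)^2,\tag{B6}$$

with $c_0$ independent of $s$ and $L$.

By (B3), $q\le2\delta(r)W$ for large $r$. Here $\delta(r)$ is the maximum of $|D\chi_\alpha|+|D\chi'_\alpha|$ over $|x|=r$ and $\alpha\in\mathcal C$. The function $|D\chi_\alpha|$ is bounded and Lipschitz by Appendix A, so

$$|D\chi_\alpha(x)|^4\le c\int_{|y-x|<1}S_\alpha(y)\,d^2y .\tag{B7}$$

In particular $\delta(r)\to0$.

**First step: $W$ has an exponential moment.** Put $q_0=\int q$, and choose $\eta>0$ with $12\,\eta c_0q_0<1$. Choose $r_1$ so that $q\le\eta W$ for $r\ge r_1$, and take $s=\min(s_0,1/r_1)$. Then $\omega<3$ for $r\le r_1$. By (B6), the quantity $U(L)=\int\omega q$ obeys

$$U\le3q_0+\eta c_0U^2 .$$

This excludes the value $U=6q_0$. Since $U$ is continuous and $U(1)=q_0$, we have $U<6q_0$ for all $L$. Letting $L\to\infty$ in (B6), we conclude that

$$\gamma\equiv\sup\Big\{s:\int e^{s|x|}W<\infty\Big\}>0 .$$

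**Second step: the exponent can be raised.** Equation (2.6) shows that $\gamma\le m_\chi$. It also shows that $\int e^{s|x|}S_\alpha<\infty$ for $s<\gamma$ and $\alpha\in\mathcal C$, and likewise for $S'_\alpha$.

Then (B7) gives $\delta(r)\le c\,e^{-sr/4}$, and hence $\int e^{5s|x|/4}q<\infty$. Applying (B6) once more,

$$\gamma\ge\min(5\gamma/4,\,s_0)>\gamma .$$

This contradiction proves (3.4).

## Appendix C: Dependence of the ANO tension on the winding number

Here a prime denotes $d/dr$. The sign property (C2) and the use of the translation mode are adapted from the stability analysis of Gustafson and Sigal [16]. We apply the latter to a variation that changes the flux.

**The minimizer.** Truncation allows us to take $0\le f\le1$ and $0\le a\le\nu$. The Cauchy-Schwarz inequality gives $|a(r)-\nu|\le r\sqrt{\mathcal E}$, so the boundary value survives weak limits. The direct method then gives a minimizer for every real $\nu>0$.

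With $\beta=a/r$, $h=-a'/r$ and $\Delta=\partial_r^2+r^{-1}\partial_r$, it satisfies

$$\Delta f=\beta^2f-\kappa^2f(1-f^2),\qquad h'=-2f^2\beta .\tag{C1}$$

Uniqueness for these equations gives $f,a>0$. Finite energy gives $f\to1$, and $h$ and $a$ decrease to zero. It also gives $h(0)<\infty$, since $\int_0f^2dr/r<\infty$.

Thus $a=\nu+O(r^2)$. The regular singular equation for $f$ then gives $f^{(m)}=O(r^{\nu-m})$ for $m\le2$. At infinity the equations are massive, so $1-f$, $a$ and their derivatives decay exponentially.

Moreover $f'\ge0$. Suppose instead that $f$ starts to decrease at some point. The bracket in $(rf')'=rf\,[\beta^2-\kappa^2(1-f^2)]$ is nonpositive there, and it keeps falling while $f$ decreases. So $f$ would decrease forever, contradicting $f\le1$ and $f\to1$.

Define $\Lambda>0$ by $\Lambda'=(\beta+1/r)\Lambda$, and put $y=\Lambda(f'-\beta f)$. It vanishes at both ends. From (C1),

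$$y'=\Lambda f\,[h-\kappa^2(1-f^2)],\qquad-\left(\frac{y'}{\Lambda f}\right)'+\frac{2\kappa^2f}{\Lambda}\,y=2(1-\kappa^2)\beta f^2 .$$

The maximum principle gives

$$\operatorname{sign}(f'-\beta f)=\operatorname{sign}(1-\kappa).\tag{C2}$$

At $\kappa=1$ we recover the Bogomol'nyi equations, and $\epsilon(\nu)=\nu$.

**Properties 1 and 2.** Rescaling $a$ alone shows that $\epsilon(\nu)<\epsilon(t\nu)\le t^2\epsilon(\nu)$ for $t>1$. This is property 1.

Let $I_1=\int f'^2r\,dr$ and $I_2=\int\beta^2f^2r\,dr$. The trial pair $f(r/\sqrt t)$, $t\,a(r/\sqrt t)$ gives

$$\frac{\epsilon(t\nu)}t\le\epsilon(\nu)+(t-1)\left(I_2-\frac{I_1}t\right).$$

For $\kappa<1$, (C2) gives $I_1>I_2$. So $\epsilon(\nu)/\nu$ takes smaller values immediately to the right of every point. Its minimum on any closed interval is then attained only at the right end, and it is strictly decreasing. For $\kappa>1$ we have $I_1<I_2$, and the same argument applies to the left. This is property 2.

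**Property 3.** Let $\psi$ be the positive decaying solution of $\Delta\psi=2f^2\psi$. It is logarithmic at the origin, and we normalize it by $r\psi'\to-1$. Put $\xi=\psi/\beta$.

From (C1), $\Delta\beta=\beta/r^2+2f^2\beta$ and $a''-a'/r=2f^2a$. Hence

$$(r\beta^2\xi')'=-\frac{\beta^2\xi}{r}<0,\qquad(a\psi'-a'\psi)'=-\frac{(a\psi)'}{r}>0 .\tag{C3}$$

Both $r\beta^2\xi'$ and $a\psi'-a'\psi$ vanish at infinity. Therefore $\xi$ increases and $\xi/r=\psi/a$ decreases, that is,

$$0<\xi'<\xi/r .\tag{C4}$$

Consider the trial pair $(f+su,\,a+s\,r\psi')$ with $u=f'\xi$. Its winding is $\nu-s$. Near the origin $u=O(r^\nu\ln r)$, and at infinity $u$ decays exponentially by (C4). The energy is thus a finite quartic polynomial in $s$, and all boundary terms below vanish.

The coefficient of $s^2$ is

$$Q=\int\Big\{u'^2+[\beta^2+\kappa^2(3f^2-1)]u^2+4ff'\psi\psi'+f^2\psi'^2+2f^4\psi^2\Big\}r\,dr .$$

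Differentiating (C1) gives

$$[-\Delta+\beta^2+\kappa^2(3f^2-1)]f'=-f'/r^2-(\beta^2)'f .$$

The terms quadratic in $u$ therefore contribute

$$\int\big[f'^2(\xi'^2-\xi^2/r^2)-ff'(\beta^2)'\xi^2\big]r\,dr .$$

After subtraction of the total derivative $(rf^2\psi\psi')'$, the remaining terms contribute $\int ff'(\psi^2)'r\,dr$.

The two terms containing $ff'$ combine to $\int(f^2)'\beta^2\xi\xi'\,r\,dr$. Integrating this by parts with (C3), we find

$$Q=\int_0^\infty\big(f'^2-\beta^2f^2\big)\left(\xi'^2-\frac{\xi^2}{r^2}\right)r\,dr .\tag{C5}$$

For $\kappa<1$, (C2) and (C4) give $Q<0$. Consequently, for all small $s\neq0$,

$$\epsilon(\nu-s)+\epsilon(\nu+s)\le2\epsilon(\nu)+2Qs^2+O(s^4)<2\epsilon(\nu).$$

So $\epsilon$ minus any linear function has no interior local minimum. It follows that $\epsilon$ lies strictly above its chords, which is property 3.

**Small $\kappa$.** For completeness we verify Yung's asymptotic formula [17] at each fixed $\nu$. Put $\ell=\ln(1/\kappa)$.

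Take $a=\nu(1-r^2/\ell^2)_+$, and let $f$ rise linearly in $\ln r$ from $0$ at $r=\ell$ to $1$ at $r=1/(\kappa\ell)$. This gives $\epsilon\le(1+o(1))/\ell$.

For the minimizer, $\epsilon\to0$ forces $a\to\nu$ on $[1,2]$. Since $f$ is monotone, it also forces $f(1)\to0$ and $f(1/\kappa)\to1$. Hence

$$\epsilon\ge\int_1^{1/\kappa}f'^2r\,dr\ge\frac{1-o(1)}{\ell}.$$

Thus $\epsilon(\nu)\ln(1/\kappa)\to1$, and $\epsilon(k)/\epsilon(1)\to1$.
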